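\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\def\C{{\mathbb C}}
\def\N{{\mathbb N}}
\def\Sn#1{{\mathcal S}_{#1}}
\def\cO{{\mathcal O}}
\def\cB{{\mathcal B}}
\def\cR{{\mathcal R}}
\def\fm{{\mathfrak m}}
\def\x{{\bf x}}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Var}{Var}

\title[Lattice diagram polynomials]{Lattice diagram polynomials\\ in any number of sets of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By the $n!$ theorem, the partial derivatives of the lattice determinant of a partition span a copy of the regular representation of $\Sn n$. We find all lattice diagrams, in any number of sets of variables, for which this is true. Apart from ordinary partitions there is exactly one family, a rectangle with one cell placed on top of its corner, and we compute its Frobenius characteristic. We also prove that a complete intersection has the $n!$ property only when it is planar, and that Macdonald positivity has no extension to plane partitions that is compatible with slicing.
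\end{abstract}

\maketitle

\section{Introduction}

The partial derivatives of the Vandermonde determinant in $n$ variables span the harmonic polynomials of the symmetric group $\Sn n$. This space has dimension $n!$ and carries the regular representation. Garsia and Haiman \cite{GH} conjectured that the same happens for the determinant, in two sets of variables, attached to any partition of $n$, and Haiman \cite{H} proved it. Our purpose is to decide exactly when it happens in $d$ sets of variables, for every $d$.

A {\sl lattice diagram} is a finite subset $D$ of $\N^d$, and its elements are {\sl cells}. Suppose that $D$ has $n$ cells, and take variables $\x_i=(x_{i1},\ldots,x_{id})$ for $1\le i\le n$. When $d\le 3$ we write them $x_i,y_i,z_i$. The {\sl lattice determinant} of $D$ and its module are
$$\Delta_D:=\det\big\|\x_i^{\,u}\big\|_{1\le i\le n,\ u\in D},\qquad M_D:={\mathcal L}_\partial[\Delta_D],$$
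where ${\mathcal L}_\partial$ denotes the complex span of the partial derivatives of all orders. The group $\Sn n$ acts on $M_D$ by permuting the $\x_i$, and $M_D$ is graded by the degree in each of the $d$ sets. Its {\sl Frobenius characteristic} is
$$H_D(t_1,\ldots,t_d):=\sum_{\gamma\in\N^d}\ \sum_{\lambda\vdash n} m_{\lambda\gamma}\,t^\gamma s_\lambda ,$$
where $m_{\lambda\gamma}$ is the multiplicity of the irreducible module $S^\lambda$ in degree $\gamma$. The regular representation has characteristic $p_1^n$.

We say that $\pi\subset\N^d$ is a {\sl partition} if $u\in\pi$ and $v\le u$ imply $v\in\pi$. It is {\sl planar} if it lies in a coordinate plane, and it is then the diagram of an ordinary partition. The one deep result that we use is the following.

\begin{thm}[Haiman \cite{H}]\label{haiman}
For a planar partition $\mu$ with $n$ cells, $M_\mu$ is the regular representation of $\Sn n$, and $H_\mu$ is the modified Macdonald polynomial of $\mu$.
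\end{thm}

Griffeth \cite{Gr} has recently given another proof of the $n!$ theorem. Other diagrams in the plane were considered in \cite{BBGHT}, and Aval, F.~Bergeron and N.~Bergeron \cite{ABB} described the part that involves only one set of variables, for partitions with a hole. In the direction of more variables, it has long been known that Theorem~\ref{haiman} does not extend to all partitions in $\N^3$; see \cite[\S5.2]{H} and \cite{T}. The smallest counterexample consists of the origin and the three unit vectors. As far as we know, the partitions for which it does extend had not been determined.

For $a,b\ge1$, let $\rho$ be the rectangle $\{(i,j)\,:\,0\le i<a,\ 0\le j<b\}$, placed in the plane of the first two coordinates. We can add a cell to it along any of three axes:
\begin{equation}\label{three}
\mu:=\rho\cup\{(a,0,0)\},\qquad \nu:=\rho\cup\{(0,b,0)\},\qquad \rho^+:=\rho\cup\{(0,0,1)\}.
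\end{equation}
For example, when $a=3$ and $b=4$, the heights of $\rho^+$ above the plane are
$$\begin{array}{|c|c|c|c|}\hline 1&1&1&1\\ \hline 1&1&1&1\\ \hline 2&1&1&1\\ \hline\end{array}\ .$$

\begin{thm}\label{main}
Let $D\subset\N^d$ have $n$ cells. Then $M_D$ is the regular representation of $\Sn n$ if and only if, up to a permutation of the coordinates, $D$ is a planar partition or one of the diagrams $\rho^+$. Every other partition $\pi$ has $\dim M_\pi<n!$. Moreover,
\begin{equation}\label{frob}
H_{\rho^+}=\frac{t_3-t_2^b}{t_1^a-t_2^b}\,H_\mu-\frac{t_3-t_1^a}{t_1^a-t_2^b}\,H_\nu .
\end{equation}
\end{thm}

The question makes sense for any commutative algebra $B$ of finite dimension $n$ over $\C$. Let
$$\delta:B^{\otimes n}\longrightarrow \Lambda^nB\cong\C$$
be the natural map, and let $R(B)$ be the quotient of $B^{\otimes n}$ by the radical of the symmetric form $\langle f,g\rangle:=\delta(fg)$. This construction comes from Haiman's work \cite{H}. We call $B$ {\sl full} if $R(B)$ is the regular representation. If $B_\pi$ is the quotient of a polynomial ring by the monomials outside a partition $\pi$, then $R(B_\pi)\cong M_\pi$, as we recall in Section~2.

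Haiman's proof rests on the smoothness of the Hilbert scheme of the plane. Complete intersections are smooth points of the Hilbert scheme in every dimension, so they are natural candidates for being full. However, none of them gives a new example.

\begin{thm}\label{ci}
Let $B$ be a local complete intersection with $\dim_\C B=n$. Then $\dim R(B)\le n!$, with equality if and only if $B$ has embedding dimension at most two.
\end{thm}

One might still hope to replace $M_\pi$ by a better module, and so obtain Schur positive Macdonald polynomials for all plane partitions. When $B_\pi$ is full, setting $t_k=1$ in $H_\pi$ gives the product of the characteristics of the layers of $\pi$ in direction $k$ (Corollary~\ref{layers}). This property alone rules out positivity.

\begin{thm}\label{negative}
Let $\pi$ be the $a\times b\times c$ box, where
$$\frac1{a+1}+\frac1{b+1}+\frac1{c+1}\le\frac13 .$$
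Let $H$ be a symmetric function with coefficients in ${\mathbb R}[t_1,t_2,t_3]$. Suppose that, for each $k$, setting $t_k=1$ in $H$ gives the product of the modified Macdonald polynomials of the layers of $\pi$ in direction $k$. Then the Hilbert series $\langle H,p_1^{abc}\rangle$ has a negative coefficient. In particular $H$ is not Schur positive.
\end{thm}

The smallest cube to which this applies has side $8$.

Section~2 shows that fullness passes from a partition to its patterns. Section~3 proves that $\rho^+$ is full. Section~4 treats complete intersections, and Section~5 completes the classification by reducing it to six small diagrams. Each of these six can also be checked by computer, and we claim no priority for them individually. Theorem~\ref{negative} is proved in Section~6.

\section{Splitting $M_\pi$ into layers}

The radical of $\langle\ ,\ \rangle$ is an $\Sn n$-stable ideal, so $R(B)$ is an algebra on which $\Sn n$ acts. If $B$ is graded then so is $R(B)$, and we write $H_B$ for its Frobenius characteristic. Let $\beta$ be the degree of $\Lambda^nB$. The form pairs degree $\gamma$ perfectly with degree $\beta-\gamma$, and it transforms by the sign character. Hence
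\begin{equation}\label{duality}
H_B(t)=t^\beta\,\omega H_B(t^{-1}),\qquad\text{where }\omega s_\lambda=s_{\lambda'} .
\end{equation}

For a partition $\pi$, the linear form $P\mapsto P(\partial)\Delta_\pi|_{0}$ factors through $B_\pi^{\otimes n}$, where it is a nonzero multiple of $\delta$. So $R(B_\pi)$ is the quotient of the polynomial ring by
$$\Ann\Delta_\pi:=\{P\,:\,P(\partial)\Delta_\pi=0\}.$$
This quotient is dual to $M_\pi$, degree by degree, under the pairing $P(\partial)Q|_0$. Since representations of $\Sn n$ are self-dual, $H_{B_\pi}=H_\pi$. We call $\pi$ {\sl full} when $B_\pi$ is.

We write $F\le G$ when $G-F$ is a nonnegative combination of the $t^\gamma s_\lambda$.

\begin{lem}\label{product}
We have $H_{B'\times B''}=H_{B'}H_{B''}$.
\end{lem}

\begin{proof}
Let $n'=\dim B'$. The algebra $(B'\times B'')^{\otimes n}$ is the product, over the subsets $S$ of $\{1,\ldots,n\}$, of the algebras $B'^{\otimes S}\otimes B''^{\otimes S^c}$. The map $\delta$ vanishes on such a factor unless $|S|=n'$, and in that case it is $\pm\delta'\otimes\delta''$. So $R(B'\times B'')$ is the product of $\binom n{n'}$ copies of $R(B')\otimes R(B'')$, which $\Sn n$ permutes. This is the induced representation.
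\end{proof}

\begin{lem}\label{family}
Let $B_s$ be graded algebra structures on a fixed graded vector space, depending holomorphically on $s$ near $0\in\C^e$. Then $H_{B_0}\le H_{B_s}$ for general $s$.
\end{lem}

\begin{proof}
The graded $\Sn n$-module $B_s^{\otimes n}$ does not depend on $s$. The form gives a linear map from it to its dual, which is holomorphic in $s$. The dimension of an isotypic component of $R(B_s)$ in a given degree is the rank of this map on the corresponding component of $B_s^{\otimes n}$. Ranks are lower semicontinuous.
\end{proof}

The {\sl layers} of $\pi$ in direction $k$ are its intersections with the hyperplanes $u_k=j$. Given $E\subseteq\N$, stack the layers with $j\in E$ in their original order. This gives a partition $\pi'$, and the remaining layers give a partition $\pi''$. A {\sl pattern} of $\pi$ is a partition obtained by making such a selection in each direction.

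The next statement uses Hartshorne's distraction of a monomial ideal \cite{Ha}. It is a partial form of the argument by which Garsia and Haiman bound $\dim M_\mu$ by $n!$.

\begin{prop}\label{split}
With this notation, $H_\pi|_{t_k=1}\le \big(H_{\pi'}H_{\pi''}\big)|_{t_k=1}$.
\end{prop}

\begin{proof}
Write $B_\pi$ as a quotient of $\C[x,{\bf y}]$, where $x$ is the variable of direction $k$. For $v\in\N^{d-1}$, let $h(v)$ be the number of cells of $\pi$ that project to $v$. Put $\alpha_j=0$ for $j\in E$ and $\alpha_j=s$ for $j\notin E$, and set
$$I_s:=\bigoplus_v\ \C[x]\cdot {\bf y}^v\prod_{0\le j<h(v)}(x-\alpha_j).$$
This is an ideal, because $h$ is weakly decreasing. The quotient $B_s$ is graded by the degree in ${\bf y}$. It has the monomials of $\pi$ as a basis, with structure constants polynomial in $s$, and $B_0=B_\pi$. For $s\ne0$, localizing at $x=0$ and at $x=s$ gives $B_s\cong B_{\pi'}\times B_{\pi''}$. Now apply Lemmas~\ref{family} and~\ref{product}.
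\end{proof}

\begin{cor}\label{layers}
Let $\pi$ be a partition with $n$ cells.
\begin{enumerate}
\item We have $\dim M_\pi\le n!$, with equality if and only if $\pi$ is full.
\item If $\pi$ is full, then so is every pattern of $\pi$.
\item If $\pi$ is full, then $H_\pi|_{t_k=1}$ is the product of the characteristics of the layers of $\pi$ in direction $k$.
\end{enumerate}
\end{cor}

\begin{proof}
If $n\ge2$, then $\pi$ has two nonempty layers in some direction. So Proposition~\ref{split} gives $H_\pi(1,\ldots,1)\le p_1^n$ by induction, which proves (1). For any splitting, with $n'=|\pi'|$, we now have
$$\dim M_\pi\le\binom n{n'}\dim M_{\pi'}\,\dim M_{\pi''}\le n! .$$
If $\pi$ is full, it follows that $\pi'$ and $\pi''$ are full and that Proposition~\ref{split} is an equality. Repeating this gives (2) and (3).
\end{proof}

\section{The dimension of $M_{\rho^+}$}

We keep the notation of \eqref{three}, so that $n=ab+1$. Let $\Delta^{(i)}$ be the lattice determinant of $\rho$ in the $n-1$ pairs of variables $(x_j,y_j)$ with $j\ne i$, and set
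$$V:=\sum_{i=1}^n{\mathcal L}_\partial[\Delta^{(i)}]\ \subset\ \C[x_1,y_1,\ldots,x_n,y_n].$$
Expanding along the new cell gives $\Delta_{\rho^+}=\sum_i\pm z_i\Delta^{(i)}$. So $M_{\rho^+}$ lives in $z$-degrees $0$ and $1$, and its part of $z$-degree $0$ is $V$. Let $\phi$ be the Frobenius characteristic of $V$, and let $T=\prod_{u\in\rho}t^u$. By \eqref{duality},
\begin{equation}\label{phipsi}
H_{\rho^+}=\phi+t_3\,\psi,\qquad\text{where }\psi=T\,\omega\phi(t_1^{-1},t_2^{-1}).
\end{equation}
In particular $\dim M_{\rho^+}=2\dim V$. The fullness of $\rho^+$ is therefore the following statement.

\begin{thm}\label{half}
The dimension of $V$ is $n!/2$.
\end{thm}

\begin{proof}
We let a point collide with a deformation of the rectangle, and compare two unimodular lattices. Let $\cO$ be the local ring of $\C[s]$ at $s=0$, and let
$$\cB':=\cO[x,y]/(x^a-s,\,y^b)\ \times\ \cO[x,y]/(x,y).$$
Let $\cB\subset\cB'$ be the image of $\cO[x,y]$. The monomials of $\rho$, together with $(0,1)$, form an $\cO$-basis of $\cB'$. In $\cB$ we have
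$$x^a-s=(0,-s),\qquad x(x^a-s)=y(x^a-s)=y^b=0 .$$
So the monomials of $\rho$, together with $(0,s)$, form an $\cO$-basis of $\cB$. Consequently
$$\cB/s\cB=B_\mu,\qquad \cB'/s\cB'=B_\rho\times\C .$$
Use these two bases to define $\delta$ on $\cB^{\otimes n}$ and $\delta'$ on $\cB'^{\otimes n}$, the tensor products being over $\cO$. The inclusion $\cB\subset\cB'$ has determinant $s$, so
\begin{equation}\label{scale}
\delta'=s\,\delta\qquad\text{on }\cB^{\otimes n}.
\end{equation}

Let $\cR$ and $\cR'$ be the quotients of $\cB^{\otimes n}$ and $\cB'^{\otimes n}$ by the radicals of their forms. They are torsion free, hence free. The two algebras agree once $s$ is inverted, so $\cR\subset\cR'$, and these modules have the same rank. At a nonzero value of $s$, both algebras specialize to $(\C[y]/y^b)^a\times\C$. This algebra is full, so the common rank is $n!$.

The algebras $B_\mu$ and $B_\rho\times\C$ are also full, by Theorem~\ref{haiman} and Lemma~\ref{product}. Thus both forms still have rank $n!$ modulo $s$. It follows that the Gram matrices $G$ and $G'$ of $\cR$ and $\cR'$ are invertible over $\cO$, and that
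$$\cR'/s\cR'=R(B_\rho\times\C).$$

Let $\Phi$ be the matrix of the inclusion $\cR\subset\cR'$. By \eqref{scale},
$$\Phi^{\sf T}G'\,\Phi=s\,G .$$
Hence $s\Phi^{-1}=G^{-1}\Phi^{\sf T}G'$ has entries in $\cO$, and every elementary divisor of $\Phi$ is $1$ or $s$. Taking determinants shows that exactly $n!/2$ of them equal $s$. So the image of $\cR$ in $\cR'/s\cR'$ has dimension $n!/2$.

Finally, $\cR$ is generated over $\cO$ by the $x_i$ and $y_i$. Its image is therefore the image of the polynomial ring. By the proof of Lemma~\ref{product},
$$R(B_\rho\times\C)=\prod_{i=1}^n\C[x_1,y_1,\ldots,x_n,y_n]\big/\Ann\Delta^{(i)} .$$
So the image is the quotient of the polynomial ring by $\bigcap_i\Ann\Delta^{(i)}$, which is dual to $V$.
\end{proof}

\begin{prop}\label{character}
We have $H_\mu=\phi+t_1^a\psi$ and $H_\nu=\phi+t_2^b\psi$. Moreover $M_\mu\cap M_\nu=V$, and formula \eqref{frob} holds.
\end{prop}

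\begin{proof}
We have $\partial_{x_i}^a\Delta_\mu=\pm a!\,\Delta^{(i)}$, so $V\subset M_\mu$. Let $\mathfrak a$ be the ideal of $R(B_\mu)$ generated by $x_1^a,\ldots,x_n^a$. The map $P\mapsto P(\partial)\Delta_\mu$ takes $\mathfrak a$ isomorphically onto $V$. It complements degrees and twists by the sign. Thus $\mathfrak a$ has dimension $n!/2$ and characteristic $t_1^a\psi$.

The operators $\partial_{x_i}^a$ kill $V$. By counting dimensions, $V$ is the whole subspace of $M_\mu$ that they kill, and it is dual to $R(B_\mu)/\mathfrak a$. This gives the formula for $H_\mu$. By symmetry we get the formula for $H_\nu$ and the inclusion $V\subset M_\nu$. The operators $\partial_{x_i}^a$ also kill $M_\nu$, so $M_\mu\cap M_\nu=V$. Solving for $\phi$ and $\psi$ and substituting in \eqref{phipsi} gives \eqref{frob}.
\end{proof}

The equality $\dim(M_\mu\cap M_\nu)=n!/2$ is a case of the $n!/k$ conjecture of F.~Bergeron and Garsia \cite{BG}. The Schur positivity of $\phi$ is a case of Butler's conjecture. Both conjectures were recently proved in general \cite{GKSX,GKX}, and we have not used those results. What three sets of variables require, beyond them, is that the intersection be generated by the $\Delta^{(i)}$.

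\section{Complete intersections}

We first bound some multiplicities in the polynomial ring. For $\lambda\vdash n$, let $\bar\lambda=(\lambda_2,\lambda_3,\ldots)$ and $f^\lambda=\dim S^\lambda$.

\begin{lem}\label{low}
In $d$ sets of variables, $S^\lambda$ does not occur in total degree less than $n-\lambda_1$. In total degree $n-\lambda_1$, its multiplicity is $s_{\bar\lambda}(1^d)$.
\end{lem}

\begin{proof}
The orbit of a monomial $\prod_i\x_i^{v_i}$ spans a permutation module, whose type lists how often each exponent $v_i$ is repeated. The multiplicity of $S^\lambda$ in it is a Kostka number. This vanishes if some exponent is repeated more than $\lambda_1$ times.

In total degree at most $n-\lambda_1$, the exponent $0$ is repeated at least $\lambda_1$ times. Equality forces the degree to be $n-\lambda_1$ and all other exponents to be unit vectors. There is one such orbit in each multidegree $\gamma$, and it contributes $K_{\lambda,(\lambda_1,\gamma)}=K_{\bar\lambda\gamma}$. These numbers add up to $s_{\bar\lambda}(1^d)$.
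\end{proof}

\begin{lem}\label{133}
The quotient of $\C[x,y,z]$ by three independent quadratic forms and all cubic forms is not full.
\end{lem}

\begin{proof}
This algebra $B$ has Hilbert function $(1,3,3)$. So $n=7$, and $\Lambda^7B$ has degree $9$. By \eqref{duality}, the multiplicity of $S^{(4,3)}$ in degree $j$ of $R(B)$ equals that of $S^{(2,2,2,1)}$ in degree $9-j$. By Lemma~\ref{low}, it vanishes unless $j\ge3$ and $9-j\ge5$. It is at most $s_3(1^3)=10$ for $j=3$, and at most $s_{221}(1^3)=3$ for $j=4$. The total is at most $13$, whereas $f^{(4,3)}=14$.
\end{proof}

\begin{prop}\label{socle}
Let $(B,\fm)$ be a local complete intersection with $\dim_\C B=n\ge2$, and let $\sigma$ span its socle.
\begin{enumerate}
\item We have $\dim R(B)\le n!$, with equality if and only if $B$ is full.
\item If $B$ is full, then so is $B/(\sigma)$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $B=\cB/(f_1,\ldots,f_e)$, where $\cB=\C\{x_1,\ldots,x_e\}$ is the ring of convergent power series. The map $f=(f_1,\ldots,f_e)$ is finite, and it makes $\cB$ a free module of rank $n$ over $\cO=\C\{f_1,\ldots,f_e\}$. The fibres of $f$ thus form a holomorphic family of algebras. Its general member is $\C^n$, which is full. Lemma~\ref{family} gives $H_B\le p_1^n$, and this proves (1).

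Suppose that $B$ is full. The form on the tensor power $\cB^{\otimes n}$ over $\cO$ then has constant rank $n!$. So the quotient $\cR$ by its radical is free over $\cO$, and $\cR/(f)\cR=R(B)$. Let $\cB$ act on $\cR$ through the last tensor factor. Then $\cR$ is a finitely generated module over the $e$-dimensional regular local ring $\cB$, and $f_1,\ldots,f_e$ is a regular sequence on it. By the Auslander--Buchsbaum formula, $\cR$ is free over $\cB$. Hence $R:=R(B)$ is free over $B$.

The action of $B$ commutes with that of $\Sn{n-1}$. A composition series of $B$ therefore filters $R$ by $n$ copies of the $\Sn{n-1}$-module $R/\fm R$, and the last of these is $\sigma R$. As $R$ restricts to $n$ copies of the regular representation of $\Sn{n-1}$, the module $\sigma R$ is that regular representation.

It remains to identify $\sigma R$. It consists of the classes of the elements $g\otimes\sigma$, with $g\in B^{\otimes(n-1)}$. Let $\bar\delta$ be the map $\delta$ of $B/(\sigma)$. Up to a nonzero constant, $\delta(g\otimes\sigma)=\bar\delta(\bar g)$. Since $\sigma B=\C\sigma$, the element $g\otimes\sigma$ is in the radical exactly when $\bar g$ is. So $\sigma R\cong R(B/(\sigma))$.
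\end{proof}

\begin{proof}[Proof of Theorem~\ref{ci}]
The case $n=1$ is trivial, and otherwise the inequality is Proposition~\ref{socle}(1). If $B$ is a quotient of $\C[x,y]$, then passing to an initial ideal degenerates $B$ to some $B_\mu$ with $\mu$ planar. So $\dim R(B)\ge n!$ by Lemma~\ref{family} and Theorem~\ref{haiman}.

Now suppose that $B$ is full and has embedding dimension $e\ge3$. Write $B=\C\{x_1,\ldots,x_e\}/(f_1,\ldots,f_e)$, where the $f_i$ have no constant or linear terms. Set
$$g_i:=f_i+s\,x_i^2\quad(i\le3),\qquad g_i:=f_i+s\,x_i\quad(i>3).$$
For small $s$, the zeros of $(g_1,\ldots,g_e)$ near the origin define a holomorphic family of algebras $B_s$ of dimension $n$. Each $B_s$ is a product of local complete intersections. By Lemmas~\ref{product} and~\ref{family} and Proposition~\ref{socle}(1), all these factors are full when $s$ is general.

Let $B'$ be the factor at the origin. The equations $g_i=0$ for $i>3$ express $x_4,\ldots,x_e$ as series of order at least two in $x_1,x_2,x_3$. So $B'$ is the quotient of $\C\{x_1,x_2,x_3\}$ by three series with initial forms $q_i+s\,x_i^2$, where the quadratic forms $q_i$ do not depend on $s$. For all but finitely many $s$, these initial forms are a regular sequence. Then $B'$ has Hilbert function $(1,3,3,1)$, and its socle is the cube of its maximal ideal. The quotient of $B'$ by its socle is full by Proposition~\ref{socle}(2). This contradicts Lemma~\ref{133}.
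\end{proof}

\section{The remaining diagrams}

In a full partition, the average degree of each irreducible representation can be computed in advance. Put $\|\pi\|:=\sum_{u\in\pi}(u_1+\cdots+u_d)$, and let $\chi^\lambda$ be the value of the character of $S^\lambda$ at a transposition.

\begin{prop}\label{mean}
If $\pi$ is full and has $n\ge2$ cells, then for every $\lambda\vdash n$,
\begin{equation}\label{ineq}
\frac{f^\lambda-\chi^\lambda}2\,\|\pi\|\ \ge\ (n-\lambda_1)\,f^\lambda .
\end{equation}
\end{prop}

\begin{proof}
Let $C_h(t)$ be the characteristic of the harmonic polynomials of $\Sn h$, that is, of a line of $h$ cells. Their graded character at cycle type $\gamma$ is
$$\prod_{i=1}^h(1-t^i)\Big/\prod_j(1-t^{\gamma_j}).$$
This vanishes to order at least two at $t=1$, except at the identity and at transpositions. Evaluating these two cases gives
$$C_h(1)=p_1^h,\qquad C_h'(1)=\binom h2\,\frac{p_1^h-p_2p_1^{h-2}}2 .$$

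Fix a direction $k$, and set all variables except $t_k$ equal to $1$. By Corollary~\ref{layers}, $H_\pi$ becomes the product of the $C_h(t_k)$ over the lines of $\pi$ in direction $k$. The sum of $\binom h2$ over these lines is $\sum_{u\in\pi}u_k$. Differentiating and adding over $k$, we obtain
$$\frac{d}{dt}H_\pi(t,\ldots,t)\Big|_{t=1}=\|\pi\|\,\frac{p_1^n-p_2p_1^{n-2}}2 .$$
Take the coefficient of $s_\lambda$. It shows that the total degrees of the $f^\lambda$ copies of $S^\lambda$ in $M_\pi$ add up to the left side of \eqref{ineq}. By Lemma~\ref{low}, each of these degrees is at least $n-\lambda_1$.
\end{proof}

In the next statement, cells are written as monomials.

\begin{lem}\label{six}
None of the following partitions is full:
$$\begin{array}{ll}
\pi_1=\{1,x,y,z\}, & \pi_2=\pi_1\cup\{xy,xz\},\\[2pt]
\pi_3=\pi_1\cup\{xy,z^2\}, & \pi_4=\pi_1\cup\{w,xy,zw\},\\[2pt]
\pi_5=\pi_1\cup\{xy,xz,yz\},\qquad & \pi_6=\pi_5\cup\{xyz\}.
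\end{array}$$
\end{lem}

\begin{proof}
The first four violate \eqref{ineq}, as the following table shows.
$$\begin{array}{c|ccccc|cc}
 & n & \|\pi\| & \lambda & f^\lambda & \chi^\lambda & \text{left side} & \text{right side}\\ \hline
\pi_1 & 4 & 3 & (2,2) & 2 & 0 & 3 & 4\\
\pi_2,\ \pi_3 & 6 & 7 & (3,3) & 5 & 1 & 14 & 15\\
\pi_4 & 7 & 8 & (4,3) & 14 & 4 & 40 & 42
\end{array}$$
Lemma~\ref{133} applies to $\pi_5$, and Theorem~\ref{ci} applies to the cube $\pi_6$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose first that $D$ is not a partition. Then some cell can be moved one step down, in some direction $k$, into an empty position. The polynomial $\sum_i\partial_{x_{ik}}\Delta_D$ is a combination, with nonzero coefficients, of the determinants of the distinct diagrams obtained by such moves. It is therefore a nonzero alternant, of lower degree than $\Delta_D$. So $M_D$ contains the sign representation at least twice, and it is not the regular representation.

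Planar partitions are full by Theorem~\ref{haiman}. The partitions $\rho^+$ are full by Theorem~\ref{half} and Corollary~\ref{layers}(1), and \eqref{frob} is part of Proposition~\ref{character}.

Conversely, let $\pi$ be full and not planar. After discarding unused coordinates, we may assume that $\pi$ contains all the unit vectors $e_1,\ldots,e_d$, with $d\ge3$. By Corollary~\ref{layers}(2), no partition of Lemma~\ref{six} is a pattern of $\pi$, for any order of the coordinates.

Define a graph on $\{1,\ldots,d\}$ by joining $k\ne l$ when $e_k+e_l\in\pi$. Given three vertices, select the layers $0,1$ in these three directions and the layer $0$ in all others. The resulting pattern is $\pi_1$ if the three vertices span no edge. It is $\pi_2$ if they span two edges, and $\pi_5$ or $\pi_6$ if they span three. So any three vertices span exactly one edge. The graph is therefore a matching with at most two connected components, and $d\le4$. If $d=4$, the graph consists of two disjoint edges, and $\pi\cap\{0,1\}^4$ is $\pi_4$. Hence $d=3$.

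We may now assume that $\pi$ contains $xy$, but neither $xz$ nor $yz$. Then $\pi$ is the union of a planar partition $\kappa$ and a segment of the $z$-axis. If $z^2\in\pi$, then the layers $\{0,1\}\times\{0,1\}\times\{0,1,2\}$ give the pattern $\pi_3$. So $z$ is the only cell outside $\kappa$. If $\kappa$ is not a rectangle, there are $i,j>0$ with $x^i,y^j\in\kappa$ and $x^iy^j\notin\kappa$. The layers $\{0,i\}\times\{0,j\}\times\{0,1\}$ then give the pattern $\pi_1$. So $\kappa$ is a rectangle $\rho$, and $\pi=\rho^+$.

All other partitions have $\dim M_\pi<n!$, by Corollary~\ref{layers}(1).
\end{proof}

\section{Failure of positivity}

We now prove Theorem~\ref{negative}. A nonzero polynomial with nonnegative coefficients defines, after normalization, a probability distribution on its exponents. Products of polynomials correspond to sums of independent random variables. The polynomial $[h]_t=1+t+\cdots+t^{h-1}$ has mean $(h-1)/2$ and variance $(h^2-1)/12$.

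Let $F_\rho(t_1,t_2)$ be the Hilbert series of $M_\rho$, for the $a\times b$ rectangle $\rho$. Up to constant and monomial factors,
\begin{equation}\label{special}
F_\rho(t,1)=\big([1]_t[2]_t\cdots[a]_t\big)^b,\qquad F_\rho(t,t^{-1})=\prod_{(i,j)\in\rho}[i+j+1]_t .
\end{equation}
The first formula follows from Corollary~\ref{layers}. The second follows from Theorem~\ref{haiman} and the identity
$$J_\mu(x;t,t)=s_\mu(x)\prod_{u\in\mu}(1-t^{h(u)})$$
of \cite[Ch.~VI, \S8]{Mac}, in which $h(u)$ is the hook length of $u$.

\begin{proof}[Proof of Theorem~\ref{negative}]
Put $n=abc$ and $(a_1,a_2,a_3)=(a,b,c)$. Suppose that $F=\langle H,p_1^n\rangle$ has nonnegative coefficients, and let $(U_1,U_2,U_3)$ be the corresponding random exponent. By hypothesis, $F(t_1,t_2,1)$ is a constant multiple of $F_\rho(t_1,t_2)^c$, and similarly in the other two directions. So \eqref{special} shows that $U_k$ has mean $m_k=n(a_k-1)/4$, that $0\le U_k\le2m_k$, and that
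\begin{align*}
\Var U_k&=\frac n{144}\,(a_k-1)(4a_k+10),\\
\Var(U_k-U_l)&=\frac n{144}\,\big(4a_k^2+6a_ka_l+4a_l^2-14\big)\qquad(k\ne l).
\end{align*}
These numbers determine all the covariances. For real $\epsilon_1,\epsilon_2,\epsilon_3$, they give
$$\Var\Big(\sum_k\epsilon_kU_k\Big)=\frac n{144}\bigg(7\sum_k(a_k^2-1)\epsilon_k^2-3\Big(\sum_k(a_k-1)\epsilon_k\Big)^2\bigg).$$
Choose $\epsilon_k=1/(a_k+1)$. Both sums on the right are then equal to
$$\theta:=\sum_k\frac{a_k-1}{a_k+1},$$
and the variance is $n\theta(7-3\theta)/144$. The hypothesis on $a,b,c$ says that $\theta\ge7/3$. If $\theta>7/3$, the variance is negative, which is absurd.

If $\theta=7/3$, then $\sum_k\epsilon_kU_k$ is constant, and equal to $\sum_k\epsilon_km_k$. Number the directions so that $\epsilon_3m_3$ is the smallest of these three positive terms. Since $F(0,0,1)\ne0$, there is an outcome with $U_1=U_2=0$. For this outcome,
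$$\sum_k\epsilon_kU_k\le2\epsilon_3m_3<\sum_k\epsilon_km_k ,$$
which is again a contradiction.
\end{proof}

\section{Remarks}

\begin{rem}
For thick partitions, the dimension falls short of $n!$ by an exponential factor. Let $\eta=\dim M_{\pi_6}/8!$, so that $\eta<1$. Given a partition $\pi\subset\N^3$, group its layers in consecutive pairs in each direction, and apply Proposition~\ref{split} repeatedly. This cuts $\pi$ into blocks. Each cell with three odd coordinates lies in its own block, which is a whole cube. If there are $N$ such cells, then
$$\dim M_\pi\le\eta^N\,n! .$$
We do not know the exact dimension in general.
\end{rem}

\begin{rem}
Theorem~\ref{ci} has a geometric consequence. Let $\mathcal X$ be the reduced isospectral Hilbert scheme over the principal component $\mathcal H$ of the Hilbert scheme of $n$ points in $\C^d$. Its structure sheaf, pushed forward to $\mathcal H$, is the quotient of the $n$-th tensor power of the tautological algebra by the radical of our form.

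Let $Z\in\mathcal H$ be a local complete intersection, and suppose that $\mathcal X$ is Cohen--Macaulay over $Z$. Since $\mathcal H$ is smooth at $Z$, this sheaf is free of rank $n!$ near $Z$. The schemes near $Z$ that are not full are then the zeros of a Gram determinant, so they form a hypersurface or the empty set. By Theorem~\ref{ci}, they are the schemes with a point of embedding dimension at least three, and these form a subset of codimension greater than one. So there are none. Hence $\mathcal X$ fails to be Cohen--Macaulay over every local complete intersection that has a point of embedding dimension at least three.
\end{rem}

\begin{rem}
We have not classified all full algebras, and Theorem~\ref{ci} does not extend to Gorenstein algebras. For $a,b\ge2$, the algebra
$$\C[x,y,z]\big/\big(x^a,\ y^b,\ xz,\ yz,\ z^2-x^{a-1}y^{b-1}\big)$$
is Gorenstein of embedding dimension three, and is therefore smoothable. It also degenerates to $B_{\rho^+}$, so it is full by Lemma~\ref{family}. It would be interesting to know whether every full smoothable local algebra of embedding dimension at least three is obtained from a planar complete intersection by adjoining one generator $z$, in one of these two ways.
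\end{rem}

\end{document}
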